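\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\def\gcat{\mathcal G\text{-}\!\cat}
\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\gf{\varphi}
\def\eps{\varepsilon}
\def\cn{\mathcal N}
\def\cu{\mathcal U}

\begin{document}

\title[Sharp Lusternik--Schnirelmann estimates for maps]
{Sharp Lusternik--Schnirelmann estimates for fixed points of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
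Rudyak and Schlenk bounded the fixed point set of a gradient-like homotopy
equivalence from below by the category of any sublevel set. We show that the
category of the whole space is a lower bound on ANR's, while on general spaces
this bound can fail, but only by one. On ANR's we also treat arbitrary maps,
using the mapping telescope. Outside two cases of low category we then show
that the number of fixed points is at least the strong category, and that this
is the exact minimum in the given homotopy type.
\end{abstract}

\maketitle

\section{Introduction}

Call a subset of a space $X$ \emph{categorical} if its inclusion is
null-homotopic. The category $\cat_X A$ counts how many open categorical sets
are needed to cover $A$, and $\cat X=\cat_X X$. Ganea's \emph{strong category}
$\Cat X$ is the least $n$ such that $X$ is homotopy equivalent to a CW complex
which is a union of $n$ contractible subcomplexes \cite{G}. For a connected CW
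complex one has \cite{T}
\begin{equation}\label{e:takens}
\cat X\,\le\,\Cat X\,\le\,\cat X+1,
\end{equation}
and for each $n\ge2$ there is a complex with $\cat X=n$ and $\Cat X=n+1$
\cite{BH,St}.

Rudyak and Schlenk \cite{RS} carried the critical point theorem of Lusternik and
Schnirelmann over to fixed points of maps. Their setting is as follows. For a
map $\gf\colon X\to X$ with fixed point set $F$ and a function
$f\colon X\to\RR$, write $f^c=\{f\le c\}$ and $F_d=F\cap f^{-1}(d)$. The function
$f$ is a \emph{Lyapunov function} if $f-f\gf$ is positive on $X\setminus F$.

\begin{definition}[{cf.\ \cite[1.1]{RS}}]
The pair $(f,\gf)$ satisfies \emph{condition} (D) on $Y\subset X$ if $f$ is a
Lyapunov function and $\overline A$ meets $F$ for every $A\subset Y$ with
$\sup_A|f|<\infty$ and $\inf_A(f-f\gf)=0$. We call $(f,\gf)$
\emph{gradient-like} if (D) holds on $X$ and $f$ is bounded below, and we put
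\[
N(f,\gf)=\sum_{d\in\RR}\cat_XF_d .
\]
\end{definition}

Let $(f,\gf)$ be gradient-like and $\gf$ a homotopy equivalence. Theorem~1.2 of
\cite{RS} gives $N(f,\gf)\ge\cat_Xf^b$ for every finite $b$. It gives
$N(f,\gf)\ge\cat X$ only if $\gf$ is homotopic to the identity. The example for
$b=\infty$ in \cite[6.3]{RS} has $f$ unbounded below, so it does not decide
whether that hypothesis is needed. Nor can one simply let $b\to\infty$. The
category of an increasing union may exceed that of all its stages \cite{Ro}, and
the general estimate for such unions loses a factor two \cite{Har}. We first
determine what is lost here.

\begin{theorem}\label{t:general}
{\rm (a)} If $X$ is path-connected, $\gf$ is a homotopy equivalence and
$(f,\gf)$ is gradient-like, then $N(f,\gf)\ge\cat X-1$.

{\rm (b)} For each $n\ge2$ there is such a pair with $F$ finite,
$N(f,\gf)=\#f(F)=n$ and $\cat X=n+1$, where $X$ is locally compact and
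metrizable and every point has a categorical neighborhood.
\end{theorem}

On absolute neighborhood retracts nothing is lost, and $\gf$ can be any map.
Let $T$ be the mapping telescope of $X\xrightarrow{\gf}X\xrightarrow{\gf}\cdots$.
\emph{If $\gf$ is a homotopy equivalence, then $T\simeq X$.} By an ANR we mean a
metric ANR or a binormal ANR in the sense of \cite{RS}.

\begin{theorem}\label{t:anr}
Let $(f,\gf)$ be a gradient-like pair on an ANR $X$.
\begin{itemize}
\item[(a)] $N(f,\gf)\ge\cat T$.
\item[(b)] If $X$ is connected and $F$ is finite, then $\#f(F)\ge\cat T$.
\item[(c)] If $f(F)$ is discrete, then $\cat F\ge\cat T$.
\end{itemize}
\end{theorem}

Thus on ANR's all three estimates of \cite[1.2]{RS} hold with $b=\infty$ for
every homotopy equivalence. Theorem~\ref{t:equiv} is an equivariant version in
which $f$ may be unbounded below.

The bound in (b) is not yet the optimal one.

\begin{theorem}\label{t:strong}
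Let $(f,\gf)$ be a gradient-like pair on a connected metric ANR, with $F$ finite
and $m=\#f(F)$. Then
\[
m\,\ge\,\Cat T,
\]
provided that $m\ge4$, or $m=3$ and $T$ is simply connected, or $T$ is
$2$-connected.
\end{theorem}

For a connected CW complex $P$, let $\mu(P)\le\infty$ be the least number of
fixed points of a gradient-like pair $(f,\gf)$, where $\gf$ is a homotopy
equivalence of a metric ANR $X\simeq P$.

\begin{theorem}\label{t:min}
We have $\cat P\le\mu(P)\le\Cat P$. Moreover,
\[
\mu(P)\,=\,\Cat P,
\]
except possibly if $\cat P=2$ and $P$ is not $2$-connected, or if $\cat P=3$ and
$P$ is not simply connected.
\end{theorem}

We have not been able to decide the two exceptional cases.
Theorem~\ref{t:strong} improves on \cite{RS} even for compact polyhedra and maps
homotopic to the identity. For instance, the Berstein--Hilton complex
$S^3\cup e^7$ has $\cat=2$ and $\Cat=3$ \cite{BH}, so it forces three fixed
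points rather than two.

The closest earlier work is the following. For a \emph{homeomorphism} of a closed
manifold, the bound $\Cat X$ follows from the coverings by balls in
\cite[\S8]{RS}. Cornea \cite{C} showed that ``reasonable'' critical points of
smooth functions correspond to attachments of cones, and he realized cones by
such points. Our maps are not invertible, and nothing is assumed about $f$ or
$\gf$ near a fixed point, so no cone is visible at first. We construct one in
Section~5. Category estimates for Morse decompositions and Conley indices appear
in \cite{Sa,Ra,Y}. The theorem of \cite{RS} was recently applied to topological
complexity in \cite{MS}, for maps homotopic to the identity.

Throughout, spaces are Hausdorff, maps are continuous, $I=[0,1]$ and
$\NN_0=\{0,1,\dots\}$. Homology is singular and integral. Numbers in references
to \cite{RS} are those of the arXiv version.

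\section{Orbits and telescopes}

Let $f$ be a Lyapunov function for $\gf$, and set
\[
f_\infty=\inf_n f\gf^n,\qquad Z_d=\{x\in X\mid f_\infty(x)=d\}.
\]
The function $f_\infty$ is upper semicontinuous, and $f_\infty\gf=f_\infty$.

\begin{lemma}[{cf.\ \cite[2.2]{RS}}]\label{l:dyn}
Let $c<c'$, and let {\rm (D)} hold on $f^{-1}[c,c']$.

{\rm (i)} On a closed subset of $f^{-1}[c,c']$ which misses $F$, the function
$f-f\gf$ has a positive lower bound. If $f(F)$ misses $[c,c']$, then
$\gf^n(f^{c'})\subset\{f<c\}$ for some $n$, and $Z_c=\emptyset$.

{\rm (ii)} If $f(F)$ misses $]c,c']$ and $V\supset F_c$ is open, then
$Z_c\cap f^{c+\eps}\subset V$ for some $\eps>0$.
\end{lemma}

\begin{proof}
The first assertion restates (D). In the second, an orbit loses a fixed amount
at each step it spends in $f^{-1}[c,c']$. For (ii), let $\delta>0$ be a lower
bound of $f-f\gf$ on $f^{-1}[c,c']\setminus V$. On $Z_c$ we have
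$f-f\gf\le f-c$, so any $\eps<\min\{\delta,c'-c\}$ will do.
\end{proof}

\begin{lemma}\label{l:time}
Let $c<c'$. On the open set $\{f_\infty<c\}$ there is a continuous function
$\tau\ge0$ such that $\tau\gf\ge\tau-1$, and $\gf^n(x)\in f^{c'}$ for all integers
$n\ge\tau(x)$.
\end{lemma}

\begin{proof}
Choose $\chi\colon\RR\to I$ equal to $0$ on $]-\infty,c]$ and to $1$ on
$[c',\infty[$, and put $\tau=\sum_{n\ge0}\chi f\gf^n$. The sum is locally finite
on $\{f_\infty<c\}$. If $f\gf^n(x)>c'$, its first $n+1$ terms at $x$ equal $1$.
\end{proof}

The \emph{telescope} of $\gf$ is
\[
T=(X\times\NN_0\times I)\,\big/\,\big((x,n,1)\sim(\gf(x),n+1,0)\big).
\]
For $0\le s<1$ we write $[x,n+s]$ for the class of $(x,n,s)$, and we put
$\iota(x)=[x,0]$. The formula
\[
\Phi_u[x,t]=\big[\gf^{\lfloor t+u\rfloor-\lfloor t\rfloor}(x),\,t+u\big],\qquad u\ge0,
\]
defines a continuous semiflow on $T$. We use two standard facts
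(cf.\ \cite[\S4.G]{Hat}), which also hold equivariantly. First, if $\gf$ is a
homotopy equivalence, so is $\iota\colon X\to T$. Second, let $h$ be a homotopy
from $h_0=\gf'$ to $h_1=\gf$, and mark the objects belonging to $\gf'$ by a
prime. Then
\begin{equation}\label{e:e}
e[x,n+s]=
\begin{cases}
[x,n+2s]',& s<\frac12,\\
[h_{2s-1}(x),n+1]',& s\ge\frac12,
\end{cases}
\end{equation}
is a homotopy equivalence $e\colon T\to T'$ with $e\iota=\iota'$.

If $\gf^{-1}(Y)=Y$, put $T(Y)=\{[x,t]\mid x\in Y\}$. If $Y$ is open, then $T(Y)$
is open and is the telescope of $\gf|_Y$. For any open $V\subset X$, the triples
$(x,n,s)$ such that
\[
x\in V\ \text{ if } s\le\tfrac12,\qquad \gf(x)\in V\ \text{ if } s\ge\tfrac12
\]
form a saturated open set. Its image is an open subset $\cn(V)$ of $T$.

\section{LS theory on general spaces}

\begin{proof}[Proof of Theorem \ref{t:general}\,(a)]
We may assume that $N=N(f,\gf)$ is finite. Then $f(F)$ is finite. Choose open
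categorical sets $U_1,\dots,U_N$ and values $d(j)\in f(F)$ such that the $U_j$
with $d(j)=d$ cover $F_d$. Then
\[
V_d=\bigcup_{d(j)=d}U_j\cap\gf^{-1}(U_j)
\]
is a neighborhood of $F_d$. The next claim is the classical deformation argument.

\begin{claim}
For each $c\notin f(F)$ there are $k_d\in\NN_0$ with
$f^c\subset\bigcup_{d<c}\gf^{-k_d}(V_d)$, where $d$ runs through $f(F)$.
\end{claim}

We use induction on the number of values $d<c$. If there is none, then
$f^c=\emptyset$ by Lemma~\ref{l:dyn}\,(i), as $f$ is bounded below. Otherwise let
$d$ be the largest one. Apply Lemma~\ref{l:dyn}\,(i) to
$f^{-1}[d-\eta,d+\eta]\setminus V_d$ for a small $\eta$. It shows that
$f^{d+\eps}\subset V_d\cup\gf^{-1}(f^{d-\eps})$ for all small $\eps>0$. It also
gives $\gf^n(f^c)\subset f^{d+\eps}$ for some $n$. Hence
$f^c\subset\gf^{-n}(V_d)\cup\gf^{-n-1}(f^{d-\eps})$, and the claim follows.

Fix $c>\max f(F)$ and the corresponding $k_d$. Lemmas~\ref{l:dyn}\,(i) and
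\ref{l:time} give a continuous $\tau\colon X\to[0,\infty[$ with $\gf^n(x)\in f^c$
for $n\ge\tau(x)$. Set $U_j^n=\gf^{-n-k_{d(j)}}(U_j)$. These sets are categorical,
because $\gf$ is a homotopy equivalence \cite[5.1]{RS}. By the claim,
\begin{equation}\label{e:two}
n\ge\tau(x)\quad\Longrightarrow\quad x\in U_j^n\cap U_j^{n+1}\ \text{ for some } j.
\end{equation}
Let $\tau_j=\tau+j/(N+1)$, and define
\begin{align*}
E_j&=\bigcup_{n\ge0}U_j^n\cap\{n-1<\tau_j<n\},\qquad j=1,\dots,N,\\
E_0&=\bigcup_{n\ge0}\ \bigcup_{j=1}^N U_j^n\cap\{|\tau_j-n|<1/(2N+2)\}.
\end{align*}
Each $E_j$, including $E_0$, is a disjoint union of open categorical sets. It is
therefore categorical, since $X$ is path-connected. Given $x$, choose $n$ with
$n-1<\tau(x)\le n$, and then $j$ as in \eqref{e:two}. We have
$n-1<\tau_j(x)<n+1$. So $x\in E_0$ if $\tau_j(x)=n$, and $x\in E_j$ otherwise.
Thus $\cat X\le N+1$.
\end{proof}

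\begin{proof}[Proof of Theorem \ref{t:general}\,(b)]
Let $C=\NN_0\cup\{\infty\}$ and $\hat\CC=\CC\cup\{\infty\}$ be the one-point
compactifications. Form a quotient $Y$ of $C\times S^1\times\hat\CC$ as follows:
collapse $\{w=\infty\}$ to a point $p$, and identify $(\infty,z,w)$ with
$(\infty,z',w')$ whenever $|w|=|w'|$. The relation is closed, so $Y$ is compact
and metrizable. Put
\[
\psi(k,z,w)=(k+1,z^3,2zw),\qquad g(k,z,w)=\frac{1+2^{-k}}{1+|w|}.
\]
Both formulas descend to $Y$, and $g$ is a Lyapunov function for $\psi$. The only
fixed points are $p$ and $q=(\infty,z,0)$, with $g(p)=0$ and $g(q)=1$.

The open set $Y_0=\{w\ne0\}$ contracts in itself to $p$ by $w\mapsto w/(1-s)$.
The open set $Y_1=\{w\ne\infty\}$ is categorical: first shrink $w$ radially to
$0$, and then move it to $\infty$ along the positive real axis.

Let $X$ be the telescope of $\psi$. It is path-connected, locally compact and
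metrizable. Each finite stage deformation retracts to a copy of $Y$, so each
point has a categorical neighborhood. Define
\begin{gather*}
\gf[y,t]=\begin{cases}[y,t-1],&t\ge1,\\ [\psi(y),0],&t<1,\end{cases}\\
f[y,n+s]=n+s+(1-s)\,g(y)+s\,g(\psi(y)).
\end{gather*}
The map $\gf$ is a left inverse of $[y,t]\mapsto[y,t+1]$, which is a
homeomorphism onto a deformation retract. So $\gf$ is a homotopy equivalence. The
difference $f-f\gf$ equals $1$ for $t\ge1$, and equals
$t+(1-t)(g(y)-g(\psi(y)))$ for $t<1$. As $f\ge0$ is proper, $(f,\gf)$ is
gradient-like. Its fixed points are $[p,0]$ and $[q,0]$, so $N(f,\gf)=2$.

We now find $u\in H^2(X)$ with $u^2\ne0$. The open sets $X_i=T(Y_i)$ cover $X$,
and $X_0$ is contractible. Hence in positive degrees we have multiplicative
isomorphisms
\[
H^*(X)\cong H^*(X,X_0)\cong H^*(X_1,X_1\cap X_0).
\]
The points $[(k,z,w),t]\in X_1$ with $k=\lfloor t\rfloor$ form an open and closed
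subset $E$ of $X_1$. It is the telescope of the self-map $(z,w)\mapsto(z^3,2zw)$
of $S^1\times\CC$. So it is the total space of a complex line bundle $\xi$ over
the telescope of $z\mapsto z^3$, and $E\cap X_0$ is the complement of the zero
section.

A nowhere vanishing section of $\xi$ would have winding numbers $a_k$ on the
successive cylinders, with $3a_{k+1}=a_k+1$. Then $2a_0-1=3^k(2a_k-1)$ for all
$k$, which is impossible for an odd integer. So $\xi$ is nontrivial, and
$c_1(\xi)\ne0$. Let $u$ be the Thom class of $\xi$, extended by zero. Then
$u^2=u\cup c_1(\xi)\ne0$ by the Thom isomorphism. Therefore $\cat X\ge3$.

For $n>2$, take the product with $n-2$ circles. On each circle use a
north--south homeomorphism and a Lyapunov function with values $0$ and $1$ at the
poles, and add up the functions. The fixed point set is finite and lies on $n$
levels. There is a nonzero cup product of length $n$, so the category is at least
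$n+1$. By (a) it equals $n+1$.
\end{proof}

\section{LS theory for maps of ANR's}

Let $G$ be a compact Lie group and $\mathcal G$ a class of homogeneous
$G$-spaces. In this section subsets and functions are $G$-invariant, and maps and
homotopies are equivariant. As in \cite[\S3]{RS}, $\gcat_XA$ is defined by means
of open sets whose inclusion factors up to homotopy through a member of
$\mathcal G$. We assume that $X$ is a binormal or a metric $G$-ANR. All we use is
that $X\times I$ is normal and that maps to $X$ extend from closed subsets of
$X\times I$ to neighborhoods.

\begin{lemma}\label{l:straight}
There is a homotopy $h\colon X\times I\to X$, stationary on $F$, such that
$h_1=\gf$ and $h_0$ is the identity on an open set $W\supset F$.
\end{lemma}

\begin{proof}
On $X\times\{0,1\}\cup F\times I$ define $k(x,0)=\gf(x)$, and $k(x,s)=x$ if $s=1$
or $x\in F$. Extend $k$ to a neighborhood. This neighborhood contains $O\times I$
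for some open $O\supset F$. Choose $u\colon X\to I$ equal to $1$ near $F$ and to
$0$ outside $O$; it can be made invariant by averaging and truncating. Put
$h_s(x)=k(x,(1-s)u(x))$.
\end{proof}

\begin{proposition}\label{p:stable}
Assume that {\rm (D)} holds on $f^{-1}[d,d+\eta]$ and that $f(F)$ misses
$]d,d+\eta]$, for some $\eta>0$. Let $U_1,\dots,U_k$ be open sets covering $F_d$.
Then $T(Z_d)$ is covered by open sets $\cu_1,\dots,\cu_k\subset T$ such that each
inclusion $\cu_i\to T$ is homotopic to $\iota p_i$ for a map
$p_i\colon\cu_i\to U_i$.
\end{proposition}

\begin{proof}
Take $h$ and $W$ from Lemma~\ref{l:straight}. Let $\gf'=h_0$, let $e\colon T\to T'$
be given by \eqref{e:e}, and put $V_i=U_i\cap W$.

Since $\gf'$ is the identity on $V_i$, the formula $q_i[x,t]'=\gf'(x)$ defines a
continuous map $q_i\colon\cn'(V_i)\to V_i$. For the same reason the map
$V_i\times[0,\infty[\,\to T'$, $(v,t)\mapsto[v,t]'$, is continuous. The inclusion
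of $\cn'(V_i)$ is homotopic to $\Phi'_1$, which sends $[x,t]'$ to $[\gf'(x),t+1]'$.
Shrinking the second coordinate to $0$, we find that
\begin{equation}\label{e:tube}
\text{the inclusion } \cn'(V_i)\to T' \text{ is homotopic to } \iota'q_i .
\end{equation}

The set $O_i=\{x\in V_i\mid h_s(x)\in V_i \text{ for all } s\}$ is open and
contains $F\cap U_i$. By \eqref{e:e}, $e[x,t]\in\cn'(V_i)$ for all $x\in O_i$ and
all $t$. By Lemma~\ref{l:dyn}\,(ii) there is $\eps>0$ with
$Z_d\cap f^{d+\eps}\subset\bigcup_iO_i$. Let $Y=\{f_\infty<d+\eps/2\}$, and let
$\tau\colon Y\to\RR$ be given by Lemma~\ref{l:time} with $c'=d+\eps$. Define
$\Psi\colon T(Y)\to T$ by
\[
\Psi[x,n+s]=\Phi_u[x,n+s],\qquad u=1+(1-s)\,\tau(x)+s\,\tau(\gf(x)).
\]
This map is continuous and homotopic to the inclusion. Since $s+u\ge\tau(x)+1$,
it sends $[x,t]$ to a point $[\gf^l(x),t']$ with $l\ge\tau(x)$. If $x\in Z_d$,
then $\gf^l(x)$ lies in $Z_d\cap f^{d+\eps}$, hence in some $O_i$.

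The open sets $\cu_i=(e\Psi)^{-1}(\cn'(V_i))$ therefore cover $T(Z_d)$. Put
$p_i=q_ie\Psi$. On $\cu_i$ we have $e\simeq e\Psi\simeq\iota'p_i=e\iota p_i$ by
\eqref{e:tube}. As $e$ is a homotopy equivalence, the proposition follows.
\end{proof}

\begin{theorem}\label{t:equiv}
Let $a\in\RR$, assume {\rm (D)} on $f^{-1}[a,\infty[$, and set
$B=\{f_\infty\le a\}$. Then
\[
\gcat_TT(B)+\sum_{d>a}\gcat_XF_d\,\ge\,\gcat T .
\]
If $\gf$ is a $G$-homotopy equivalence, then
\[
\gcat_XB+\sum_{d>a}\gcat_XF_d\,\ge\,\gcat X .
\]
\end{theorem}

\begin{proof}
We may assume that $f(F)\,\cap\,]a,\infty[$ is finite. By
Lemma~\ref{l:dyn}\,(i), $X$ is the union of $B$ and the sets $Z_d$ with $d$ in
this finite set. Proposition~\ref{p:stable} gives
$\gcat_TT(Z_d)\le\gcat_XF_d$, and the first estimate follows. If $\gf$ is a
homotopy equivalence, so is $\iota$. Pulling back coverings along $\iota$ then
gives $\gcat_XZ_d\le\gcat_XF_d$, and hence the second estimate.
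\end{proof}

\begin{proof}[Proof of Theorem \ref{t:anr}]
For (a), take $G$ trivial and $a<\inf f$ in Theorem~\ref{t:equiv}. Parts (b) and
(c) follow from (a) as in \cite{RS}. In (b), $X$ is path-connected and its points
have categorical neighborhoods, so every nonempty finite subset has category $1$
in $X$. In (c), $F$ is the topological sum of the $F_d$, and
$\cat F_d\ge\cat_XF_d$ by \cite[4.3]{RS}, which holds for metric ANR's as well.
\end{proof}

\begin{remarks}
{\bf 1.} In the second estimate of Theorem~\ref{t:equiv}, $B$ cannot be replaced
by $f^a$. This is shown by the example in \cite[6.3]{RS}, where $B=X$.

{\bf 2.} A constant map shows that $T$ cannot be replaced by $X$ in
Theorem~\ref{t:anr} for arbitrary $\gf$. By Theorem~\ref{t:general}\,(b), the ANR
hypothesis cannot be weakened to the existence of categorical neighborhoods.
\end{remarks}

\section{Some homotopy theory}

The next result turns a tower of approximate cones into a true cone, at the cost
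of some cells of dimension at most two. The fibrations in its proof are modelled
on Dror's tower \cite{D}. Relative homology of a map is that of its mapping
cylinder.

\begin{proposition}\label{p:cone}
Let $T$ be a connected, non-contractible CW complex with subcomplexes $A$ and
$U_1\supset U_2\supset\cdots$. Assume that
\begin{itemize}
\item[(1)] each inclusion $A\cup U_j\to T$ is a homotopy equivalence;
\item[(2)] the inclusions $U_1\to T$ and $U_{j+1}\to U_j$ are null-homotopic on
every component.
\end{itemize}
Then $T$ is homotopy equivalent to the mapping cone of a map $L\to A'$, where $L$
is a simply connected CW complex, and $A'$ is connected and is obtained from $A$
by attaching $1$-cells and $2$-cells.
\end{proposition}

\begin{proof}
\emph{Step 1: the complex $A'$.}
Put $D_j=A\cap U_j$, and let $U^p$ be the components of $U_2$. Each $U^p$ meets
$A$. Otherwise it would be all of $A\cup U_2$ by (1), and $T$ would be
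contractible by (2). Attach $1$-cells and $2$-cells to $A\cap U^p$ to obtain a
simply connected complex $E^p$. Set
\[
E=\coprod_pE^p,\quad \hat U=\coprod_pCU^p,\quad
A'=A\cup_{D_2}E,\quad D'=D_1\cup_{D_2}E,
\]
where $CU^p$ is the cone on $U^p$. The inclusion $D_2\to\hat U$ extends over $E$.
By (2), the inclusion $U_2\to U_1$ extends over $\hat U$. We obtain maps
$D'\to U_1$ and $\alpha\colon A'\to T$ extending the inclusions.

The map $\alpha$ factors as $A'\to A\cup_{D_2}\hat U\to T$. The first map is
$2$-connected, since each $E^p\to CU^p$ is. The inclusion
$A\cup U_2\to A\cup_{D_2}\hat U$ is an isomorphism on $\pi_1$, by (1), (2) and van
Kampen's theorem. Its composition with the second map is a homotopy equivalence.
So the second map is bijective on $\pi_1$ and onto on $\pi_2$. Hence $A'$ is
connected and $\alpha$ is $2$-connected.

Let $\pi=\pi_1(T)$, and let tildes denote universal coverings. Put
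\[
K_k=H_{k+1}(U_1,D_1),\qquad \Gamma_k=H_{k+1}(U_1,D').
\]
The relative cells of $(D',D_1)$ have dimension at most $2$. So the natural map
$K_k\to\Gamma_k$ is injective for $k=2$ and bijective for $k\ge3$. By (2) we can
fix a lift $U_1\to\tilde T$. Since $A'\cup_{D'}U_1=A\cup U_1\simeq T$, excision
gives
\begin{equation}\label{e:induced}
H_{k+1}(\tilde T,\tilde A')\cong\ZZ\pi\otimes\Gamma_k .
\end{equation}
We identify $\Gamma_k$ with the subgroup $1\otimes\Gamma_k$.

Let $Q_1$ be the homotopy fibre of $\tilde A'\to\tilde T$. It is simply connected.
The canonical map $(CQ_1,Q_1)\to(\tilde T,\tilde A')$ induces
\[
\sigma\colon H_k(Q_1)\to H_{k+1}(\tilde T,\tilde A'),
\]
which is bijective for $k=2$ by the Hurewicz theorem. The components of $\hat U$
are contractible. So the map of pairs
$(\hat U,E)\to(U_1,D')\to(\tilde T,\tilde A')$ yields a map $g\colon E\to Q_1$ for
which $\sigma g_*$ is the composition
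\begin{equation}\label{e:g}
H_k(E)\cong H_{k+1}(\hat U,E)\to\Gamma_k,\qquad k\ge1 .
\end{equation}

\emph{Step 2: the homology of the tower $D_j$.}
For $j\ge2$ and $k\ge1$ consider
\begin{align*}
\partial_j&\colon K_k\cong H_{k+1}(U_j,D_j)\to H_k(D_j),\\
\kappa_j&\colon H_k(D_j)\cong H_{k+1}(\hat U,D_j)\to K_k .
\end{align*}
The first isomorphism comes from (1) and excision. These maps commute with the
inclusions $i\colon D_{j+1}\to D_j$, and $\kappa_j\partial_j=\mathrm{id}$. By (2),
$H_k(D_{j+1})\to H_k(U_j)$ vanishes, so the image of $i_*$ lies in the image of
$\partial_j$. Applying $\kappa_j$ we get
\begin{equation}\label{e:pro}
i_*=\partial_j\kappa_{j+1}.
\end{equation}
For a map $v\colon D_j\to Q$ write $\bar v=v_*\partial_j\colon K_k\to H_k(Q)$. This
does not change when $v$ is restricted to $D_{j+1}$, and that restriction induces
$\bar v\kappa_{j+1}$ in homology. By \eqref{e:g}, $\sigma\bar g$ is the natural map
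$K_k\to\Gamma_k$. Consequently, $\bar v$ is injective for $k\ge2$ whenever $v$ is
a lift of $g|_{D_j}$ through a map $Q\to Q_1$.

\emph{Step 3: a tower of fibrations.}
We construct fibrations $\cdots\to Q_3\to Q_2\to Q_1$ of simply connected spaces
with the following properties for each $n\ge2$.
\begin{itemize}
\item[(i)] The fibre of $Q_n\to Q_{n-1}$ is $(n-2)$-connected.
\item[(ii)] For $2\le k\le n$, the map
$H_k(Q_n)\to H_k(Q_1)\xrightarrow{\sigma}H_{k+1}(\tilde T,\tilde A')$ is an
isomorphism onto $\Gamma_k$.
\item[(iii)] For some $j$, the map $g|_{D_j}$ lifts to $Q_n$.
\end{itemize}

Let $M=H_2(Q_1)/\sigma^{-1}(\Gamma_2)$. Let $Q_2$ be the homotopy fibre of the map
$Q_1\to K(M,2)$ inducing the projection on $H_2$. It is simply connected and
satisfies (i) and (ii). Since $H_1(E)=0$, we have $H^2(E;M)=\Hom(H_2(E),M)$. By
\eqref{e:g}, the map $E\to K(M,2)$ is therefore null-homotopic, and (iii) holds.

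Now let $n\ge3$, let $Q=Q_{n-1}$, and let $v\colon D_j\to Q$ be a lift as in (iii).
Put $M=H_n(Q)/\bar v(K_n)$, and choose $c\in H^n(Q;M)$ inducing the projection
$H_n(Q)\to M$. By Step 2, the pull-back of $c$ to $D_{j+1}$ vanishes on
$H_n(D_{j+1})$. It is thus an element
\[
\xi\in\Ext(H_{n-1}(D_{j+1}),M)\subset H^n(D_{j+1};M).
\]
The map $\bar v\colon K_{n-1}\to H_{n-1}(Q)$ is injective, so it induces a
surjection on $\Ext(-,M)$. Choose $\zeta\in\Ext(H_{n-1}(Q),M)\subset H^n(Q;M)$
with $\bar v^*\zeta=\partial_{j+1}^*\xi$. By \eqref{e:pro}, the pull-back of
$c-\zeta$ to $D_{j+2}$ is
\[
\kappa_{j+2}^*\big(\partial_{j+1}^*\xi-\bar v^*\zeta\big)=0 .
\]
Let $Q_n$ be the homotopy fibre of $c-\zeta\colon Q\to K(M,n)$. Then (i) and (iii)
hold. As $Q$ is simply connected and $H_n(K(M,n-1))=0$, the Serre exact sequence
of $K(M,n-1)\to Q_n\to Q$ reads
\[
0\to H_n(Q_n)\to H_n(Q)\to M\to H_{n-1}(Q_n)\to H_{n-1}(Q)\to0 .
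\]
The map to $M$ is the projection, up to sign. Hence $H_k(Q_n)\cong H_k(Q)$ for
$k<n$, and $H_n(Q_n)\cong\bar v(K_n)$. Since $K_n\cong\Gamma_n$, this proves (ii).

\emph{Step 4: the cone.}
Let $L$ be a CW approximation of $\varprojlim Q_n$. By (i), $L\to Q_n$ is
$n$-connected. So $L$ is simply connected, and by (ii) $H_k(L)$ maps
isomorphically onto $\Gamma_k$ for all $k\ge2$. The map $L\to Q_1$ gives a map
$L\to A'$ and an extension $\beta\colon A'\cup CL\to T$ of $\alpha$, which is an
isomorphism on $\pi_1$. On universal coverings, and relative to $\tilde A'$, it
induces
\[
\ZZ\pi\otimes\tilde H_k(L)\to H_{k+1}(\tilde T,\tilde A').
\]
This is bijective for $k\ge2$ by \eqref{e:induced}, and both sides vanish for
$k\le1$. By the five lemma and Whitehead's theorem, $\beta$ is a homotopy
equivalence.
\end{proof}

\section{LS theory and the strong category}

Let $(f,\gf)$ be as in Theorem~\ref{t:strong}, and let $d=\max f(F)$. Fix $c>d$.
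By Lemma~\ref{l:dyn}\,(i), each compact subset of $X$ is mapped into $\{f<c\}$ by
an iterate of $\gf$. So the telescopes of $\{f<c\}$ and of $X$ are weakly
equivalent. Both have the homotopy type of a CW complex, as metric ANR's do. We
may therefore assume that $f<c$ on $X$. Only the connectedness of $T$ will be used
below.

Put $Z=Z_d$. By Lemma~\ref{l:dyn}, the set $X_0=X\setminus Z=\{f_\infty<d\}$ is
open, and every neighborhood of $F_d$ contains $\gf^n(Z)$ for all large $n$.

\begin{lemma}\label{l:nest}
Every open set $V\supset Z$ contains an open set $V'\supset Z$ such that
$\cn(V')\to\cn(V)$ factors up to homotopy through a space with weakly
contractible components.
\end{lemma}

\begin{proof}
Embed $X$ as a closed subset of a normed space, and let $r\colon O\to X$ be a
retraction of an open neighborhood. For $z\in F_d$ choose open balls
$B'_z\subset B_z\subset O$ centred at $z$ such that the $B_z$ are disjoint,
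$r(B_z)\subset V$ and $\gf r(B'_z)\subset B_z$. Let $B=\bigcup B_z$ and
$B'=\bigcup B'_z$. Attach $B'\times\NN_0\times I$ to $B\times\NN_0$ by
\[
(v,n,0)\sim(v,n),\qquad (v,n,1)\sim(\gf r(v),n+1),
\]
and call the result $R$. Each component of $R$ is a chain of contractible spaces
joined by cylinders over contractible spaces, so it is weakly contractible.
Applying $r$ to the first coordinate defines a map $\rho\colon R\to\cn(V)$.

Choose $k$ such that $\gf^n(Z)\subset B'$ for $n\ge k$. Let $V'$ be the set of
$x\in X$ with
\[
x,\gf(x),\dots,\gf^{k+2}(x)\in V\quad\text{and}\quad\gf^k(x),\,\gf^{k+1}(x)\in B'.
\]
If $(x,n,s)$ represents a point of $\cn(V')$, then $x$ or $\gf(x)$ lies in $V'$,
and $x$ does if $s\le\frac12$. Hence $\Phi_u(\cn(V'))\subset\cn(V)$ for
$0\le u\le k+1$, and $\gf^{k+1}(x)\in B'$. So the inclusion is homotopic to
$\Phi_{k+1}$. This is the composition of $\rho$ with the map
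\[
\cn(V')\to R,\qquad(x,n,s)\mapsto(\gf^{k+1}(x),\,n+k+1,\,s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strong}]
We may assume that $T$ is not contractible. Then $m\ge2$ by
Theorem~\ref{t:anr}. Set $A=T(X_0)$. Put $V_0=X$ and $V_{j+1}=V_j'$ as in
Lemma~\ref{l:nest}, and let $U_j=\cn(V_j)$. Each $U_j$ contains $T(Z)$, so
$\{A,U_j\}$ is an open covering of $T$. The realizations of the singular complexes
of $T$, $A$ and the $U_j$ thus satisfy (1) and (2) of Proposition~\ref{p:cone}.
Since $T$ and $A$ have CW homotopy type, we identify them with these
realizations. We obtain
\[
T\simeq A'\cup CL,
\]
with $L$ simply connected. In particular, $\pi_1(A')\cong\pi_1(T)$.

Let $d'<d$ be a value of $f$ on $F$. The finite set $F_{d'}$ has a neighborhood
which is a disjoint union of open sets contractible in $X_0$. For small $\eta$,
the closed set $f^{-1}[d',d'+\eta]$ lies in $X_0$. So Proposition~\ref{p:stable}
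applies to the ANR $X_0$, with $k=1$. Letting $d'$ vary, we cover $A$ by $m-1$
open sets whose inclusions into $A$ factor up to homotopy through discrete
spaces. These sets are contractible in the connected complex $A'$.

Suppose that $m\ge4$, or that $m=3$ and $T$ is simply connected. Consider the
$(m-1)$-fold fibrewise join of the path fibration over $A'$. By Schwarz's theorem
\cite{Sch}, it has a section over a subcomplex if and only if that subcomplex is
covered by $m-1$ relatively open sets contractible in $A'$. So it has a section
over $A$. Its fibre is the $(m-1)$-fold join of $\Omega A'$, which is simply
connected in both cases. The section therefore extends over the $1$-cells and
$2$-cells, and $\cat A'\le m-1$.

By Takens \cite{T}, there is a connected complex $S$ with
$\Cat(A'\vee S)\le m-1$. (It arises by coning off the members of a categorical
covering.) Now $T$ is homotopy equivalent to the mapping cone of
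$L\vee S\to A'\vee S$. Attaching a cone raises the strong category by at most one
\cite{G}, so $\Cat T\le m$.

There remains the case where $m=2$ and $T$ is $2$-connected. Now the identity of
$A$ factors up to homotopy through a discrete space. So $A'$ has the homotopy type
of a simply connected $2$-complex, that is, of a wedge $W$ of $2$-spheres. Since
$H_2(T)=0$, the map $\pi_2(L)=H_2(L)\to H_2(W)$ is onto. Hence there is a map
$s\colon W\to L$ whose composition with $L\to W$ is a homotopy equivalence. The
cofibre sequence of this composition gives $T\simeq\Sigma(L\cup_sCW)$, and so
$\Cat T\le2$.
\end{proof}

\begin{proposition}\label{p:real}
Let $P$ be a connected CW complex with $\Cat P=n<\infty$. There is a
gradient-like pair $(f,\gf)$ on a metric ANR $X\simeq P$ such that $\gf$ is the
time-$1$-map of a flow and has exactly $n$ fixed points.
\end{proposition}

\begin{proof}
By \cite[Theorem 2]{Mi}, we may assume that $P$ is a simplicial complex with the
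metric topology which is a union of contractible subcomplexes $P_1,\dots,P_n$. We
regard $P$ as a bounded subset of a normed space $E$. Let $\Delta\subset\RR^n$ be
the standard simplex, with vertices $e_i$, and put
\[
M=\{(t,y)\in\Delta\times P\mid y\in P_i\text{ whenever }t_i>0\}.
\]
This is a finite union of closed sets of the form (face)$\,\times\,$(subcomplex),
and all their intersections have the same form. So $M$ is an ANR \cite{Hu}. It is
the homotopy colimit of the intersections of the $P_i$, so $M\simeq P$.

Let $\lambda(t)=1-\max_it_i$, and let $X\subset\RR^n\times E$ be the image of $M$
under $(t,y)\mapsto(t,\lambda(t)y)$. This map collapses $e_i\times P_i$ to
$v_i=(e_i,0)$ and is a homeomorphism elsewhere. The set $\{t_i>\frac12\}$ in $X$
is star-shaped about $v_i$. The corresponding set in $M$ deformation retracts to
$e_i\times P_i$, so it is contractible too. By the gluing theorem, $M\to X$ is a
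homotopy equivalence. The finite set $\{v_1,\dots,v_n\}$ is a strong deformation
retract of a neighborhood, and its complement is an ANR. By the theorem of Kruse
and Liebnitz \cite{KL}, these two facts imply that $X$ is an ANR.

Define a flow on $\Delta$ and a function by
\[
\theta_s(t)_i=\frac{t_i\exp(-is)}{\sum_jt_j\exp(-js)},\qquad f(t)=\sum_i i\,t_i .
\]
The derivative of $f$ along the flow is $-\sum_it_i(i-f(t))^2$, which is negative
except at the vertices. The flow preserves open faces. So it lifts to $M$, fixing
$y$, and descends to $X$; it is continuous at $v_i$ because $P$ is bounded. Let
$\gf$ be the time-$1$-map. Its fixed points are the $v_i$. If $f-f\gf$ tends to
$0$ along a sequence in $X$, then $t\to e_i$ along a subsequence, for some $i$.
This subsequence converges to $v_i$. So (D) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
Theorem~\ref{t:anr}\,(b) and Proposition~\ref{p:real} give
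$\cat P\le\mu(P)\le\Cat P$. Suppose that a pair has fewer than $\Cat P$ fixed
points. By \eqref{e:takens} and Theorem~\ref{t:anr}\,(b), they lie on exactly
$m=\cat P$ levels, and $m\ge2$. Theorem~\ref{t:strong} excludes this unless $m=3$
and $P$ is not simply connected, or $m=2$ and $P$ is not $2$-connected.
\end{proof}

\begin{remarks}
{\bf 1.} By Proposition~\ref{p:real}, no homotopy invariant of $X$ can give a
better lower bound than $\Cat X$ for the number of fixed points, even for flows.

{\bf 2.} The exceptional cases come from the $2$-cells in
Proposition~\ref{p:cone}, which may raise the category of $A$ to $3$. A similar
difficulty with $2$-cells underlies the Eilenberg--Ganea conjecture and Wall's
D(2) problem, for which counterexamples have recently been announced \cite{O,I}.
We do not know whether these lead to a complex with $\mu(P)=3<\Cat P$.
\end{remarks}

\end{document}
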